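\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sn}{\operatorname{Sn}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\K}{{\mathbf K}}
\newcommand{\HH}{{\mathsf H}}
\renewcommand{\O}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
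\newtheorem{thmintro}{Theorem}
\newtheorem{defnintro}[thmintro]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Stably free modules on affine quadrics:\\ odd dimensions and $R$-equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the stably free modules of rank $n$ on a smooth affine quadric of odd dimension $n\geq 3$, over any field of characteristic not $2$, in terms of $R$-equivalence on a spinor group. We then determine which of these quadrics are parallelizable, whether or not they have a rational point, and show that parallelizability violates the Hasse principle.
\end{abstract}

\section{Introduction/Statement of Results}
Fix a field $k$ of characteristic not $2$ and a nondegenerate quadratic space $(V,q)$ over $k$ of dimension $N=n+1$. Let $X\subset V$ be the affine quadric $q=1$. Its tangent bundle $T_X$ is stably free of rank $n$, and by Bass's cancellation theorem all stably free modules of larger rank are free. We describe the stably free modules of rank $n$ when $n$ is odd, using the following objects.

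\begin{defnintro}
Set $\tilde q(v,t)=q(v)-t^2$. Let $Y\subset V\oplus k$ be the hyperboloid $\tilde q=-1$, with base point $e=(0,1)$. Let $R\Spin(\tilde q)\subset \Spin(\tilde q)(k)$ be the normal subgroup of elements $R$-equivalent to $1$, and put
\[
\Pi(q):=Y(k)/R\Spin(\tilde q).
\]
We say $q$ is \emph{of composition type} if $N\in\{4,8\}$ and $q$ is similar to a Pfister form.
\end{defnintro}

For a positive definite real form, $\Pi(q)$ is the set of the two sheets of $Y(\R)$. Our main result is the following classification.

\begin{thmintro}
\label{thmintro:modules}
Assume $n\geq 3$ is odd. If $q$ is not of composition type, there is a bijection
\[
\{\text{stably free modules of rank $n$ on $X$}\}/\text{isomorphism}\;\cong\;\Pi(q)
\]
that sends the free module to $e$ and $T_X$ to $-e$. If $q$ is of composition type, the same holds with $\Pi(q)$ replaced by its quotient under $y\mapsto -y$.
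\end{thmintro}

The motivating problem is to decide when $X$ is \emph{parallelizable}, i.e., when $T_X$ is free. For the real unit spheres this is answered by the theorem of Bott--Milnor and Kervaire \cite{BM,Ker}, and the stably free modules of top rank on these spheres were computed by Fasel \cite{Fasel}.

Over general fields, the problem has been studied in even dimensions. Write $\Sn(q)\subset k^\times$ for the group of spinor norms, which is generated by products of two nonzero values of $q$. Answering a question of Zannier, Ananyevskiy and Levine \cite{AL} proved that if $k$ is perfect, $n>0$ is even and $X(k)\neq\emptyset$, then $X$ has a nowhere vanishing vector field if and only if $-1\in\Sn(q)$. M\"uller \cite{Muller} gave explicit fields on the $2$-sphere. Ananyevskiy and Fasel \cite[Theorem 7.13]{AnF} then showed that, in positive even dimension, one such field forces $T_X$ to be free. In odd dimensions a nowhere vanishing field always exists, so the Euler class carries no information. Theorem~\ref{thmintro:modules} settles this case for every form $q$.

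\begin{thmintro}
\label{thmintro:parallel}
Assume $n\geq 3$ is odd. Then $X$ is parallelizable if and only if $q$ is of composition type or $-e\in R\Spin(\tilde q)\cdot e$. The latter condition implies that $-q(v)\in\Sn(q)$ whenever $q(v)\neq 0$. If $X(k)\neq\emptyset$, then $\Pi(q)\cong k^\times/\Sn(q)$, and the condition is equivalent to $-1\in\Sn(q)$.
\end{thmintro}

The proof has three steps. Obstruction theory identifies the set in Theorem~\ref{thmintro:modules} with the cokernel of a characteristic class $c\colon K_1(X)\to H^n(X,\K^M_{N})$; this step is essentially due to Du \cite{Du}, following \cite{Fasel}. The target of $c$ is computed by a theorem of Rost and Chernousov--Merkurjev \cite{RostSpin,CM}. The new step is the determination of the image of $c$ in Theorem~\ref{thm:image}, where we evaluate $c$ on generators obtained from Swan's work \cite{Swan}.

\begin{remintro}
Evaluating a characteristic class on generators of $K$-theory is also the plan of Milnor's topological proof \cite{Milnor}. A general form has no real realization, however, so the evaluation must be algebraic. The role of Bott's divisibility theorem is played here by the Chow ring of $\PGL_{2^j}$.
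\end{remintro}

Over number fields the classification becomes completely explicit.

\begin{thmintro}
\label{thmintro:number}
Assume $k$ is a number field and $n\geq 3$ is odd. Let $s$ be the number of real places at which $q$ is positive definite. The number of isomorphism classes of stably free modules of rank $n$ on $X$ is $2^{s-1}$ if $q$ is of composition type and $s>0$, and is $2^s$ otherwise. The quadric $X$ is parallelizable if and only if $s=0$ or $q$ is of composition type.
\end{thmintro}

For instance, the ellipsoid $x^2+y^2+z^2+2w^2=1$ is parallelizable over every completion of $\Q$, but not over $\Q$ (Example~\ref{ex:hasse}). Example~\ref{ex:generic} gives non-parallelizable quadrics over fields containing $\mathbb C$.

\subsubsection*{Notation/Preliminaries}
From now on $n\geq 3$ is odd, so that $N=n+1$ is even. We use the following notation:
\begin{itemize}[noitemsep,topsep=1pt]
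\item $\K^M_j$ and $\K^{MW}_j$ are the unramified Milnor and Milnor--Witt $K$-theory sheaves;
\item $\HH(Z):=H^n(Z,\K^M_N)$ for a smooth $k$-scheme $Z$; note that $\HH(\Spec k)=0$;
\item $A_0(Z,K_1)$ is the cokernel of the tame symbol $\bigoplus_{\dim z=1}K_2(k(z))\to\bigoplus_{\dim z=0}k(z)^\times$; it equals $\HH(Z)$ when $Z$ is smooth of dimension $n$;
\item $s_n(E)\in\CH^n(Z)$ is the $n$-th power sum of the Chern roots of a vector bundle $E$;
\item for a nondegenerate form $\varphi$, we write $Q_\varphi$ for its projective quadric, $C_0(\varphi)\oplus C_1(\varphi)$ for its Clifford algebra, and $\Gamma^+(\varphi)$ for the $k$-points of its even Clifford group.
\end{itemize}
Thus $X=Q_{\tilde q}\setminus Q_q$. We refer to \cite{Rost} for localization sequences, homotopy invariance and transfers in $K$-cohomology. The $\aone$-homotopy sheaves we use are those of schemes defined over the prime field. The results of \cite{Morel} therefore apply by essentially smooth base change \cite[Appendix A]{Hoyois}, and $k$ need not be perfect.

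\section{Proofs}
\subsection{Stably free modules of top rank}
We first express the classification problem in terms of $K_1$. Proposition~\ref{prop:enumerate} is a case of the results of \cite{Du}. We include a proof because we need to know the class of a given module.

\subsubsection*{The class of a frame}
For $r\geq 1$, let $\St_r$ be the variety of $(n+r)\times r$ matrices of rank $r$. Its base point $v_0$ is the matrix formed by the last $r$ standard basis vectors. The maps $v\mapsto v\oplus 1$ fit into $\aone$-fiber sequences
\[
\St_r\longrightarrow \St_{r+1}\longrightarrow {\mathbb A}^{N+r}\setminus 0 .
\]
By \cite{Morel}, the space ${\mathbb A}^j\setminus 0$ is $\aone$-$(j-2)$-connected with $\pi^{\aone}_{j-1}=\K^{MW}_j$. For $r=1$, the connecting map $\K^{MW}_{N+1}\to\K^{MW}_N$ is multiplication by $\eta$, because $N$ is even \cite[\S 3]{AF}. Hence $\St_r$ is $\aone$-$(n-1)$-connected, and
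\[
\pi_n^{\aone}(\St_1)=\K^{MW}_N,\qquad \pi_n^{\aone}(\St_r)=\K^M_N\quad (r\geq 2).
\]
The transition maps are the projection for $r=1$ and the identity for $r\geq2$. The projection generates $\operatorname{Hom}(\K^{MW}_N,\K^M_N)\cong\Z$, so the groups $\HH(\St_r)$ are infinite cyclic, with compatible generators $u$.

If $Z$ is smooth, $v\in\St_r(Z)$ and $g\in\GL_{n+r}(Z)$, define
\[
u(v):=v^*u,\qquad c(g):=u(gv_0)\qquad\text{in }\HH(Z).
\]

\begin{lem}
\label{lem:action}
There is an equality $u(gv)=c(g)+u(v)$.
\end{lem}

\begin{proof}
The complement $D$ of $\St_r$ in the space of all matrices is geometrically integral of codimension $N$. Its class in the Chow ring of that affine space is zero. For smooth connected $Z$, localization therefore gives an exact sequence
\[
0\longrightarrow \HH(Z)\longrightarrow \HH(Z\times\St_r)\stackrel{\partial}{\longrightarrow}\CH^0(Z\times D)=\Z\longrightarrow 0.
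\]
Take $Z=\GL_{n+r}$. The automorphism $(g,v)\mapsto(g,gv)$ extends to all matrices $v$ and preserves $Z\times D$. Thus the universal classes $u(gv)$ and $u(v)$ have the same residue, and their difference comes from $\HH(Z)$. Setting $v=v_0$ identifies this difference with $c(g)$.
\end{proof}

In particular, $c$ induces a natural homomorphism $c\colon K_1(Z)\to\HH(Z)$ for smooth affine $Z$. We extend it to smooth quasi-projective $Z$ by Jouanolou's device.

\subsubsection*{Enumeration}
\begin{prop}
\label{prop:enumerate}
Let $Z$ be a smooth affine $k$-variety of dimension $n$. The rule $\coker(v)\mapsto u(v)$, for $v\in\St_r(Z)$, is a bijection from the set of isomorphism classes of stably free modules of rank $n$ on $Z$ to $\HH(Z)/c(K_1(Z))$.
\end{prop}

\begin{proof}
Every such module is the cokernel of some $v\in\St_r(Z)$, and we may increase $r$ at will. Two elements of $\St_r(Z)$ with isomorphic cokernels differ by an element of $\GL_{n+r}(Z)$. The rule is therefore well defined by Lemma~\ref{lem:action}.

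Let $r\geq 2$. The Nisnevich cohomological dimension of $Z$ is at most $n$, so the Postnikov tower of $\St_r$ shows that $u\colon[Z,\St_r]_{\aone}\to\HH(Z)$ is bijective. By \cite[Theorem 2.6]{AHW}, the set $[Z,\GL_{n+r}/\GL_n]_{\aone}$ consists of morphisms modulo chains of naive $\aone$-homotopies. The same then holds for $\St_r$, since $\GL_{n+r}/\GL_n\to\St_r$ is a torsor under a vector bundle. This proves surjectivity.

For injectivity, suppose that $u(v')-u(v)$ lies in the image of $c$. After increasing $r$, we have $u(v')=u(gv)$ for some $g\in\GL_{n+r}(Z)$. Then $v'$ and $gv$ are joined by a chain of naive homotopies. By Lindel's theorem \cite{Lindel}, vector bundles on $Z\times\aone$ are extended from $Z$. Hence $\coker(v')\cong\coker(gv)\cong\coker(v)$.
\end{proof}

Let $x\colon X\to V\setminus0\cong\St_1$ be the inclusion, and put
\[
\theta:=u(x)\in\HH(X).
\]
This class does not depend on the basis of $V$, because $c$ vanishes on constant matrices. Since $V\otimes\O_X=\O_Xx\oplus T_X$, the bijection of Proposition~\ref{prop:enumerate} sends $T_X$ to $\theta$.

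\subsection{Two computations of the characteristic class}
We will need the value of $c$ on two kinds of elements: transfers of scalar automorphisms, and matrices of linear forms.

\subsubsection*{Transfers}
For a vector bundle $E$ and a unit $a$, write $a\cdot[E]$ for the class in $K_1$ of multiplication by $a$ on $E$.

\begin{lem}
\label{lem:transfer}
There is an integer $\epsilon$ with the following property. If $Z$ is smooth and affine, $L/k$ is a finite separable extension, $a\in L^\times$, and $E$ is a vector bundle on $Z_L$, then
\[
c\bigl(\tr_{L/k}(a\cdot[E])\bigr)=\epsilon\,\tr_{L/k}\bigl(\{a\}\cdot s_n(E)\bigr).
\]
\end{lem}

\begin{proof}
First take $L=k$, and allow $Z$ to be quasi-projective. If $z$ is the coordinate on $\gm$, then
\[
\HH(\gm\times Z)=\HH(Z)\oplus\{z\}\cdot\CH^n(Z).
\]
The class $c(z\cdot[E])$ vanishes at $z=1$, so it equals $\{z\}\cdot P(E)$ for a class $P(E)\in\CH^n(Z)$ that is natural and additive in $E$. The universal case of $\O(1)$ on projective spaces shows that $P=\epsilon c_1^n$ on line bundles, for an integer $\epsilon$ that does not change under field extension. The splitting principle gives $P=\epsilon s_n$. Now specialize to $z=a$.

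For general $L$, the bundle $E$ is pulled back from a Grassmannian $\operatorname{Gr}_L$. By naturality, it suffices to treat the tautological bundle in the case $Z=R_{L/k}\operatorname{Gr}_L$. Over a separable closure $k_s$, both transfers become sums over the embeddings of $L$. The formula thus holds over $k_s$, by additivity and the case already treated.

It remains to check that $\HH(Z)\to\HH(Z_{k_s})$ is injective. An action of $\gm$ on the Grassmannian with isolated fixed points induces an action on $Z$ with finite \'etale fixed locus $\coprod_i\Spec L_i$. The Bia{\l}ynicki-Birula decomposition \cite{Brosnan} gives an isomorphism of motives $M(Z)\cong\bigoplus_iM(\Spec L_i)(d_i)[2d_i]$. Hence $\HH(Z)\cong\bigoplus_{d_i=n}L_i^\times$, compatibly with base change, and injectivity follows.
\end{proof}

\subsubsection*{Matrices of linear forms}
\begin{lem}
\label{lem:linear}
Assume $q$ is anisotropic. Let $M$ be a power of $2$, and let $g$ be an $M\times M$ matrix of linear forms on $V$ that is invertible on $U:=V\setminus\{q=0\}$. Then $M\geq N$, and
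\[
c(g|_X)=\begin{cases}\theta&\text{if }M=N,\\ 0&\text{if }M>N.\end{cases}
\]
\end{lem}

\begin{proof}
Since $q$ is anisotropic, the last column of $g$ is an injective linear map $V\to k^M$. Hence $M\geq N$. If $M=N$, this map is an isomorphism, and $c(g|_X)=\theta$ by definition.

Assume $M>N$. We show that $c(g)$ already vanishes in $\HH(U)$. Set $B=\PP(V)\setminus Q_q$. As $g$ commutes with scalars, it gives a cartesian square of $\gm$-torsors
\[
\begin{array}{ccc}
U&\stackrel{g}{\longrightarrow}&\GL_M\\
\downarrow&&\downarrow\\
B&\stackrel{\bar g}{\longrightarrow}&\PGL_M.
\end{array}
\]
Write $h$ for the first Chern class of either torsor. The Gysin sequence for $U\to B$ is
\[
H^{n-1}(B,\K^M_n)\stackrel{h}{\longrightarrow}\HH(B)\longrightarrow\HH(U)\stackrel{\partial}{\longrightarrow}\CH^n(B)\stackrel{h}{\longrightarrow}\CH^{N}(B),
\]
and it receives a map from the corresponding sequence for $\GL_M\to\PGL_M$.

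The group $\HH(B)=A_0(B,K_1)$ is a quotient of $A_0(\PP^n,K_1)=k^\times\cdot h^n$. The first arrow is therefore surjective, so $\partial$ is injective on $\HH(U)$. Moreover, $2h^n=0$ in $\CH^n(B)$, because $Q_q$ has a zero-cycle of degree $2$.

Next, $\PGL_M$ is a torsor under $T/\gm$ over $\GL_M/T$, where $T$ is the diagonal torus. Its Chow ring is thus obtained from that of the flag variety by identifying all the Chern roots:
\[
\CH^*(\PGL_M)=\Z[h]\Big/\Bigl(\tbinom{M}{i}h^i:1\leq i\leq M\Bigr).
\]
Since $M$ is a power of $2$ and $N<M$, the integers $\binom Mi$ with $1\leq i\leq N$ are all even. Hence $h^N$ has even order.

Let $c_{\mathrm{univ}}\in\HH(\GL_M)$ be the class of the universal matrix, and write $\partial c_{\mathrm{univ}}=m h^n$ with $m\in\Z$. Exactness gives $mh^N=0$, so $m$ is even. It follows that $\partial c(g)=\bar g^*(mh^n)=0$, and therefore $c(g)=0$.
\end{proof}

\subsection{The image of $K_1$}
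We now show that the elements treated above generate $K_1(X)$.

\subsubsection*{Spinor bundles}
Let $\varphi$ be a nondegenerate form of dimension $d+2\geq3$. For a finitely generated $C_0(\varphi)$-module $W$, set $W'=C_1(\varphi)\otimes_{C_0(\varphi)}W$. Then $W''\cong W$ and $\dim W'=\dim W$. Clifford multiplication gives square matrices of linear forms $W\to W'$ and $W'\to W$ whose composites are multiplication by $\varphi$. On $Q_\varphi$ they form an exact $2$-periodic complex. The vector bundles
\[
F(W):=\coker\bigl(W\otimes\O(-1)\longrightarrow W'\otimes\O\bigr)
\]
therefore satisfy
\begin{equation}
\label{eqn:spinor}
[F(W)(-1)]+[F(W')]=(\dim W)\,[\O]\qquad\text{in }K_0(Q_\varphi).
\end{equation}
The cokernel of the same matrix on the ambient projective space is killed by $\varphi$, so it is again $F(W)$.

\begin{thm}[Swan \cite{Swan}]
\label{thm:swan}
There are isomorphisms $K_i(k)^{d}\oplus K_i(C_0(\varphi))\cong K_i(Q_\varphi)$. On the first summand they are given by $d$ line bundles $\O(j)$, and on the second by the functor $F$.
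\end{thm}

The algebra $C_0(q)$ is simple if $q$ has nontrivial discriminant. Otherwise it is a product of two central simple algebras of degree $2^{N/2-1}$. In that case it has two simple modules, $W_+$ and $W_-=W_+'$, of dimension
\[
M=2^{N/2-1}\cdot\iota,
\]
where the index $\iota$ of the two factors is a power of $2$. After choosing bases, Clifford multiplication $W_+\to W_-$ becomes an $M\times M$ matrix $\gamma$ of linear forms on $V$, invertible wherever $q\neq0$.

\begin{prop}
\label{prop:generators}
The cokernel of $K_1(Q_{\tilde q})\to K_1(X)$ is zero if $q$ has nontrivial discriminant, and is generated by $\gamma|_X$ otherwise.
\end{prop}

\begin{proof}
Consider the localization sequence
\[
K_1(Q_{\tilde q})\longrightarrow K_1(X)\stackrel{\partial}{\longrightarrow}K_0(Q_q)\stackrel{i_*}{\longrightarrow}K_0(Q_{\tilde q}).
\]
By Theorem~\ref{thm:swan}, the group $K_0(Q_q)$ is free. Its rank is $n$ if the discriminant is nontrivial and $n+1$ otherwise. The image of $i_*$ has rank at least $n$, since it contains classes with Hilbert polynomials of each degree $0,\dots,n-1$. Thus $\ker i_*$ is zero in the first case and has rank at most $1$ in the second.

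In the second case, view $\gamma$ and the coordinate $t$ as maps $\O(-1)^M\to\O^M$ on $Q_{\tilde q}$. Their quotient restricts to $\gamma|_X$, so up to sign
\[
\partial(\gamma|_X)=[\coker\gamma]-[\coker t]=[\pi^*F(W_+)]-M[\O_{Q_q}].
\]
Here $\pi\colon Q_{\tilde q}\to\PP(V)$ is the flat double cover $t^2=q$. The $t$-adic filtration of $\pi^*F(W_+)$ has graded pieces $F(W_+)$ and $F(W_+)(-1)$. By \eqref{eqn:spinor},
\[
\partial(\gamma|_X)=\pm\bigl([F(W_+)]-[F(W_-)]\bigr).
\]
This element of $K_0(Q_q)$ is primitive by Theorem~\ref{thm:swan}, so it generates $\ker i_*$.
\end{proof}

\subsubsection*{Evaluation on generators}
\begin{prop}
\label{prop:projective}
If $q$ is anisotropic, then $c$ vanishes on the image of $K_1(Q_{\tilde q})\to K_1(X)$.
\end{prop}

\begin{proof}
The line bundles $\O(j)$ are trivial on $X$, so the summands $K_1(k)$ in Theorem~\ref{thm:swan} contribute constant classes. It remains to treat $K_1(C)$, where $C=C_0(\tilde q)$. This algebra is central simple of degree $2^{N/2}$.

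Let $W$ be a simple $C$-module and $D=\operatorname{End}_C(W)$. The group $K_1(C)$ is generated by the automorphisms $a\in D^\times$ of $W$. The field $k$ is infinite, since it carries an anisotropic form of dimension at least $4$. The elements of $D^\times$ that generate a separable maximal subfield form a dense open subset, and hence generate $D^\times$.

We may thus assume that $a$ lies in a separable maximal subfield $L$. Then $C_L$ is split, and $W$ is its simple module, of dimension $2^{N/2}$ over $L$. Let $E=F(W)$ be the corresponding bundle on $(Q_{\tilde q})_L$. The image of $a$ in $K_1(Q_{\tilde q})$ is $\tr_{L/k}(a\cdot[E])$. By Lemma~\ref{lem:transfer}, it suffices to prove that $s_n(E)$ vanishes in
\[
\CH_0(X_L)=\coker\bigl(\CH_0((Q_q)_L)\longrightarrow\CH_0((Q_{\tilde q})_L)\bigr).
\]
The degree is injective on $\CH_0$ of a smooth projective quadric \cite{SwanZero}. Every zero-cycle of even degree therefore vanishes in $\CH_0(X_L)$, and the whole group vanishes if $q_L$ is isotropic.

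If $N=4$, then $\tilde q_L$ is a $5$-dimensional form with split even Clifford algebra. Such a form has Witt index $2$, so its subform $q_L$ is isotropic, and we are done.

Suppose $N\geq6$. As $W'\cong W$, formula \eqref{eqn:spinor} gives
\[
\operatorname{ch}(E)=\frac{2^{N/2}}{1+\exp(-h)}=2^{N/2}\Bigl(\frac12+\sum_{j\geq1}\frac{(2^{2j}-1)B_{2j}}{(2j)!}\,h^{2j-1}\Bigr),
\]
where $h$ is the hyperplane class and the $B_{2j}$ are the Bernoulli numbers. Since $s_n=n!\operatorname{ch}_n$ and $\deg h^n=2$, we obtain
\[
\deg s_n(E)=2^{N/2+1}(2^N-1)B_N/N.
\]
By von Staudt--Clausen, the $2$-adic valuation of $B_N$ is $\nu_2(B_N)=-1$. Hence $\nu_2(\deg s_n(E))=N/2-\nu_2(N)$, which is positive for $N\geq 6$.
\end{proof}

Localization gives an exact sequence
\begin{equation}
\label{eqn:localization}
A_0(Q_q,K_1)\longrightarrow A_0(Q_{\tilde q},K_1)\longrightarrow\HH(X)\longrightarrow0.
\end{equation}
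For an isotropic quadric of positive dimension, the norm identifies $A_0(-,K_1)$ with $k^\times$. In particular, $\HH(X)=0$ if $q$ is isotropic.

\begin{thm}
\label{thm:image}
The image of $c\colon K_1(X)\to\HH(X)$ is generated by $\theta$ if $q$ is of composition type, and is zero otherwise.
\end{thm}

\begin{proof}
We may assume $q$ is anisotropic. Combine Propositions~\ref{prop:generators} and \ref{prop:projective} with Lemma~\ref{lem:linear}. They show that the image is generated by $\theta$ if $q$ has trivial discriminant and $2^{N/2-1}\iota=N$, and that it is zero otherwise.

Since $\iota$ is a power of $2$, the only solutions with $N\geq 4$ are $(N,\iota)=(4,2)$ and $(8,1)$. An anisotropic $4$-dimensional form has trivial discriminant exactly when it is similar to a Pfister form, and then $\iota=2$. An $8$-dimensional form has trivial discriminant and $\iota=1$ exactly when it is similar to a Pfister form (see \cite{EKM}).
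\end{proof}

\subsection{$R$-equivalence and the tangent bundle}
It remains to identify the group $\HH(X)$ and its element $\theta$.

\subsubsection*{The theorem of Rost and Chernousov--Merkurjev}
Let $\varphi$ be a nondegenerate form of dimension at least $3$. If $P$ is a nondegenerate plane, then $Q_\varphi\cap\PP(P)\cong\Spec C_0(\varphi|_P)$. A unit $a$ of $C_0(\varphi|_P)$ thus defines both an element of $\Gamma^+(\varphi)$ and a class $[P,a]\in A_0(Q_\varphi,K_1)$.

\begin{thm}[\cite{RostSpin,CM}]
\label{thm:RCM}
There is an isomorphism
\[
\Gamma^+(\varphi)/R\Spin(\varphi)\;\cong\;A_0(Q_\varphi,K_1)
\]
that sends $a\in C_0(\varphi|_P)^\times$ to $[P,a]$. It is compatible with inclusions of subforms, and it carries the spinor norm to the norm $A_0(Q_\varphi,K_1)\to k^\times$.
\end{thm}

\begin{prop}
\label{prop:orbits}
There is a bijection $\HH(X)\cong\Pi(q)$ that sends $0$ to $e$ and carries translation by $\theta$ to $y\mapsto-y$.
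\end{prop}

\begin{proof}
By \eqref{eqn:localization} and Theorem~\ref{thm:RCM},
\begin{equation}
\label{eqn:clifford}
\HH(X)\cong\Gamma^+(\tilde q)\big/\bigl(R\Spin(\tilde q)\cdot\Gamma^+(q)\bigr).
\end{equation}
The group $\Gamma^+(\tilde q)$ surjects onto $\operatorname{SO}(\tilde q)(k)$. By Witt's theorem it acts transitively on $Y(k)$, and the stabilizer of $e$ is $\Gamma^+(q)$. Hence $g\mapsto g\cdot e$ identifies the right side of \eqref{eqn:clifford} with $\Pi(q)$.

To locate $\theta$, choose $v\in V$ with $q(v)\neq0$, and let $\lambda$ be the coordinate on the line $kv$. The pair $(kv\setminus0,\lambda)$ is a cycle in the Gersten complex of $V\setminus0$ with residue $1$ at the origin. By the exact sequence in the proof of Lemma~\ref{lem:action}, it represents $\pm u$. The line meets $X$ transversally in the scheme $q(v)\lambda^2=1$, which is $Q_{\tilde q}\cap\PP(P)$ for the plane $P$ spanned by $e$ and $v$. Thus $\theta=\pm[P,\lambda]$.

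The element $\lambda$ has trace zero, so it corresponds to a scalar multiple of the Clifford product $ev\in C_0(\tilde q|_P)$. Nonzero scalars lie in $\Gamma^+(q)$, and $(ev)^2=q(v)$ is a scalar. Hence $2\theta=0$, and $\theta$ is the class of $ev$ in \eqref{eqn:clifford}. Finally, $ev$ acts as the product of the reflections in $e$ and $v$, so it sends $e$ to $-e$. For any $g$, the element $g\,ev$ therefore sends $e$ to $-g\cdot e$.
\end{proof}

\subsubsection*{Classification results}
\begin{proof}[Proof of Theorem~\ref{thmintro:modules}]
Combine Proposition~\ref{prop:enumerate}, Theorem~\ref{thm:image} and Proposition~\ref{prop:orbits}.
\end{proof}

Applying the spinor norm to \eqref{eqn:clifford} gives a surjection
\begin{equation}
\label{eqn:norm}
\HH(X)\longrightarrow\Sn(\tilde q)/\Sn(q),\qquad\theta\longmapsto-q(v).
\end{equation}
It is bijective whenever $R\Spin(\tilde q)=\Spin(\tilde q)(k)$.

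\begin{proof}[Proof of Theorem~\ref{thmintro:parallel}]
The first assertion follows from Theorem~\ref{thmintro:modules}, and the second from \eqref{eqn:norm}. If $X(k)\neq\emptyset$, then $\tilde q$ is isotropic. The norm then identifies $A_0(Q_{\tilde q},K_1)$ with $k^\times$, so \eqref{eqn:norm} is an isomorphism onto $k^\times/\Sn(q)$. Taking $v\in X(k)$ shows that $\theta$ maps to $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:number}]
The subgroup $R\Spin(\tilde q)$ is noncentral, because $\Spin(\tilde q)$ is unirational. Since $\dim\tilde q\geq5$, Kneser's theorem \cite[Chapter 9]{PR} says that $\Spin(\tilde q)(k)$ has no proper noncentral normal subgroup. Thus \eqref{eqn:norm} is bijective.

For a form of dimension at least $3$ over a number field, the spinor norms are the elements that are positive at all real places where the form is definite \cite[\S 101]{OM}. The form $\tilde q$ is definite exactly where $q$ is negative definite. By weak approximation, the signs at the $s$ places where $q$ is positive definite give an isomorphism $\HH(X)\cong\{\pm1\}^s$. It sends $\theta$ to $(-1,\dots,-1)$. Now apply Proposition~\ref{prop:enumerate} and Theorem~\ref{thm:image}.
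\end{proof}

\subsubsection*{Examples}
\begin{ex}
\label{ex:hasse}
The form $q=\langle1,1,1,2\rangle$ over $\Q$ is positive definite with nontrivial discriminant. By Theorem~\ref{thmintro:number}, the quadric $X$ is not parallelizable. Over $\R$, the form is of composition type. Over $\Q_p$, every nonzero element is a spinor norm of $q$ \cite[\S 91]{OM}. By Theorem~\ref{thmintro:parallel}, $X$ is parallelizable over each of these completions.
\end{ex}

\begin{ex}
\label{ex:generic}
Let $q_0$ be an anisotropic form of even dimension at least $4$ over a field $k_0$, not of composition type. Consider its generic level set $q_0=z$ over $k=k_0(z)$, which is the quadric $X$ for $q=z^{-1}q_0$. This form is not of composition type either. All of its nonzero values have odd $z$-adic valuation, so $-q(v)\notin\Sn(q)$, and $X$ is not parallelizable. If $-1$ is a square in $k_0$, then $X$ nevertheless becomes parallelizable over every field over which it has a point.
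\end{ex}

Our method decides whether $T_X$ is free, but it does not see free summands of intermediate rank. This leaves the following problem.

\begin{question}
For a general form $q$ such that $X$ is not parallelizable, which invariants of $q$ determine the largest rank of a free summand of $T_X$?
\end{question}

\end{document}
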